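\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\g}{\gamma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathcal R}
\DeclareMathOperator{\ad}{ad}

\let\leq=\leqslant
\let\geq=\geqslant
\numberwithin{equation}{section}

\begin{document}
\title[Right Engel fixed points]{A short proof of local nilpotency\\ for profinite groups with right Engel fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Acciarri, Khukhro, and Shumyatsky proved that a profinite group is locally nilpotent if it has a coprime automorphism of prime order that fixes only right Engel elements. We give a short proof of this theorem, working with a single Lie ring for all primes at once. The same argument shows that the right Engel elements of any profinite group form an abstract subgroup.
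\end{abstract}
\maketitle

\section{Introduction}

A continuous automorphism $\f$ of prime order $q$ of a profinite group $G$ is called \textit{coprime} if $q$ does not divide the order of any finite continuous quotient of~$G$. The subgroup $C_G(\f)$ of its fixed points has a strong influence on $G$. For instance, the theorems of Thompson~\cite{tho} and Higman~\cite{hig} together show that $G$ is nilpotent when $C_G(\f)=1$.

Write $[y,{}_nx]$ for the left-normed commutator $[y,x,\dots,x]$ with $n$ entries~$x$. An element $c\in G$ is \textit{right Engel} if each $x\in G$ satisfies $[c,{}_nx]=1$ for some $n$, which may depend on $x$. Wilson and Zelmanov~\cite{wi-ze} showed that a profinite group consisting of right Engel elements is \textit{locally nilpotent}, that is, its finitely generated subgroups are nilpotent. The purpose of this paper is to give a short proof of the following result of Acciarri, Khukhro, and Shumyatsky~\cite{aks}.

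\begin{theorem}\label{t-main}
A profinite group $G$ is locally nilpotent whenever it has a coprime automorphism $\f$ of prime order for which $C_G(\f)$ consists of right Engel elements of~$G$.
\end{theorem}

The proof in \cite{aks} has two stages. Each Sylow subgroup of a finitely generated group $G$ is first shown to be nilpotent. This uses Zelmanov's theorem on Lie algebras~\cite{ze17}, the results of \cite{wi-ze}, the Bahturin--Zaicev theorem, the theory of $p$-adic analytic groups, and Gruenberg's theorem on linear groups. A separate argument then bounds the nilpotency class for large primes, by means of the Burns--Medvedev theorem and quantitative forms of the Zelmanov and Bahturin--Zaicev theorems. Machado and Shumyatsky~\cite{ma-sh} have recently extended the theorem to automorphisms of composite order, under an additional left Engel hypothesis, and their proof has the same two stages.

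The proof below has one stage. Apart from standard facts, it uses only the theorems of Baer, Thompson, Higman, and Zelmanov stated in \S\,\ref{s-pre}, on which \cite{aks} also depends. Zelmanov's theorem enters at one point, in its qualitative form. Some input of this depth is to be expected, since Theorem~\ref{t-main} contains the Wilson--Zelmanov theorem for pro-$p$ groups: apply it to a direct power of the group with a cyclic permutation of the factors. Our argument also recovers the whole Wilson--Zelmanov theorem, in the following stronger form, which we have not seen in the literature. (For a related result on residually finite groups with an identity, see \cite{stt}.)

\begin{corollary}\label{c-main}
In a profinite group, finitely many right Engel elements together with one arbitrary element generate a nilpotent subgroup. In particular, the right Engel elements form an abstract subgroup.
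\end{corollary}

To prove Theorem~\ref{t-main} we may take $G$ to be finitely generated, and then we work in the Lie ring $L$ of its lower central series. The main observation is that Engel conditions pass from the images of right Engel elements to the whole \emph{ideal} of $L$ that they generate. By Higman's theorem, the ideal generated by finitely many fixed points contains all long commutators in the generators. The subring on these generators therefore satisfies the hypotheses of Zelmanov's theorem modulo every prime. Since its homogeneous components are finitely generated abelian groups, its nilpotency follows without any uniform bounds.

Several of the ingredients come from earlier work. The reduction to pronilpotent groups, the selection of finitely many fixed points by Higman's theorem, and the use of $p^s$-th powers of derivations are as in \cite{aks}. The passage from the Baire category theorem to a Lie identity is the method of \cite{wi-ze}, and Lemma~\ref{l-lin} is an explicit version of it for the Engel word. The last step of Lemma~\ref{l-ring} is a Lie ring analogue of a lemma of Wilson \cite[Lemma~2.1]{wil} on residually nilpotent groups. The filtration in Lemma~\ref{l-double} appears, for $w=1$, in the work of Green and Tao \cite[\S\,7]{gr-ta} on nilmanifolds.

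\section{Preliminaries}\label{s-pre}

\subsection*{\bf Lie rings and algebras}
Simple commutators $[x_1,\dots,x_k]$ are left-normed, both in groups and in Lie rings. The derivation $x\mapsto [x,y]$ of a Lie ring is denoted by $\ad y$. We need two theorems, due to Zelmanov \cite[Theorem~1.1]{ze17} and Higman~\cite{hig}, respectively.

\begin{theorem}\label{t-z}
A Lie algebra over a field is nilpotent if it satisfies a non-trivial polynomial identity and has a finite generating set $X$ such that $\ad y$ is nilpotent for every commutator $y$, of weight at least $1$, in elements of $X$.
\end{theorem}

\begin{theorem}\label{t-h}
Let $q$ be a prime. A Lie ring is nilpotent if it has an automorphism $\f$ such that $\f^q=1$ and $0$ is the only fixed point of $\f$.
\end{theorem}

The linearized Engel polynomial is
$$
\sigma_n(x;y_1,\dots,y_n)=\sum_{\pi\in S_n}[x,y_{\pi(1)},\dots,y_{\pi(n)}].
$$

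\subsection*{\bf Associated Lie rings}
By a \textit{filtered group} we mean a group $G$ with a chain of subgroups $G=G_1\geq G_2\geq\cdots$ such that $[G_i,G_j]\leq G_{i+j}$ for all $i,j$. Its associated Lie ring is
$$
L(G)=\bigoplus_{i\geq 1}L_i,\qquad L_i=G_i/G_{i+1},
$$
with the product induced by group commutators. Elements of $L_i$ are \textit{homogeneous of degree $i$}, and we put $L_{\geq k}=\bigoplus_{i\geq k}L_i$. When an element $g$ is introduced as a member of $G_i$, the symbol $\bar g$ denotes its image in $L_i$, which may be zero. We write $\R(G)$ for the set of all images $\bar c\in L_i$, where $i\geq 1$ and $c\in G_i$ is right Engel in~$G$.

\subsection*{\bf Profinite groups}
Generation of profinite groups is understood topologically, and their quotients are continuous. A profinite group $G$ is always filtered by the closed terms $\g_i(G)$ of its lower central series. It is \textit{pronilpotent} if all its finite quotients are nilpotent. No topology is used on Lie rings.

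Let $\f$ be a coprime automorphism of $G$, and let $B\trianglelefteq A$ be closed $\f$-invariant subgroups. Then
\begin{equation}\label{e-cop}
C_{A/B}(\f)=C_A(\f)B/B.
\end{equation}
This is the usual inverse limit form of \cite[Theorem~6.2.2]{gor}. Pronilpotency will come from the theorems of Baer~\cite{ba} and Thompson~\cite{tho}, which are parts (a) and (b) of the next statement.

\begin{theorem}\label{t-bt}
Let $Q$ be a finite group.
\begin{itemize}
\item[\rm (a)] The hypercentre $Z_\infty(Q)$ contains every right Engel element of $Q$.
\item[\rm (b)] If $Q$ has an automorphism $\f$ such that $C_Q(\f)=1$ and $\f^q=1$ for a prime $q$, then $Q$ is nilpotent.
\end{itemize}
\end{theorem}

\section{Ideals generated by right Engel elements}

This section is elementary and does not involve the automorphism. Its aim is the following proposition.

\begin{proposition}\label{p-ideal}
Let $G$ be a pronilpotent group, and $J$ the ideal of $L=L(G)$ generated by a finite subset of $\R(G)$.
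\begin{itemize}
\item[\rm (a)] For every $x\in J$ and every homogeneous $y\in L$ there is $n$ such that $[x,{}_ny]=0$.
\item[\rm (b)] There are $n,k\geq 1$ such that $\sigma_n(x;y_1,\dots,y_n)=0$ for all $x\in J$ and all $y_1,\dots,y_n\in L_{\geq k}$.
\end{itemize}
\end{proposition}

Both parts rest on a construction that allows us to differentiate relations in a filtered group. For a Lie ring $L$, let $L[\e]=L\oplus\e L$ be its extension by a scalar $\e$ with $\e^2=0$.

\begin{lemma}\label{l-double}
Let $G$ be a filtered group, $L=L(G)$, and $w\geq 1$. The subgroups
$$
D_i=\{(g,gu)\mid g\in G_i,\ u\in G_{i+w}\}\leq G\times G
$$
make $D=D_1$ a filtered group. The maps $(g,gu)\mapsto \bar g+\e\bar u$ identify $D_i/D_{i+1}$ with $L_i\oplus \e L_{i+w}$, and $L(D)$ with a subring of $L[\e]$.
\end{lemma}

\begin{proof}
The group $D_i$ is the semidirect product of $1\times G_{i+w}$ and the diagonal copy of $G_i$. As $G$ acts trivially on $L_{i+w}$, the given map is a homomorphism onto $L_i\oplus\e L_{i+w}$, and its kernel is $D_{i+1}$. For $g\in G_i$, $h\in G_j$, $u\in G_{i+w}$, $v\in G_{j+w}$ we have
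\begin{align*}
[(g,g),(h,h)]&=([g,h],[g,h])\in D_{i+j},\\
[(1,u),(h,h)]&=(1,[u,h])\in D_{i+j},\\
[(1,u),(1,v)]&=(1,[u,v])\in D_{i+j+1},
\end{align*}
the last inclusion because $w\geq 1$. Thus commutators of generators of $D_i$ and $D_j$ lie in $D_{i+j}$. The case $j=1$ shows that all the $D_i$ are normal in $D$, and hence $[D_i,D_j]\leq D_{i+j}$. In degree $i+j$ the three commutators have the images $[\bar g,\bar h]$, $\e[\bar u,\bar h]$, and $0$. So the product of $L(D)$ agrees with that of $L[\e]$.
\end{proof}

Note that a homogeneous element of $L$ is also a homogeneous element of $L(D)$ of the same degree. The next two lemmas are proved by induction for all filtered groups simultaneously, the induction hypothesis being applied to~$D$.

\begin{lemma}\label{l-nil}
Let $G$ be a filtered group, and $c\in G_i$ a right Engel element of $G$. For any $r\geq 0$ and any homogeneous $x_1,\dots,x_r,y\in L(G)$ there is $n$ such that
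$$
[\bar c,x_1,\dots,x_r,{}_ny]=0.
$$
\end{lemma}

\begin{proof}
For $r=0$, apply the definition of a right Engel element to a preimage of $y$. For $r\geq 1$, write $x_1=\bar g$ with $g\in G_w$, and form $D$ with this $w$. The pair $(c,c^g)=(c,c[c,g])$ belongs to $D_i$ and has the image $\bar c+\e[\bar c,x_1]$. It is right Engel in $D$, since both coordinates are right Engel in $G$. By induction,
$$
\big[\bar c+\e[\bar c,x_1],\,x_2,\dots,x_r,{}_ny\big]=0
$$
for some $n$. The coefficient of $\e$ gives the result.
\end{proof}

\begin{lemma}\label{l-lin}
Let $G$ be a filtered group, $c\in G_i$, $a\in G_1$, $n\geq 1$, and $k\geq 2$. If $[c,{}_n\,ag]=1$ for all $g\in G_k$, then $\sigma_n(\bar c;y_1,\dots,y_n)=0$ for all $y_1,\dots,y_n\in L_{\geq k}$.
\end{lemma}

\begin{proof}
Let $t_1,t_2,\dots$ be commuting scalar indeterminates. We claim that, for any $r\geq 0$ and any homogeneous $y_1,\dots,y_r$ of degrees at least $k$, the coefficient of $t_1\cdots t_r$ in
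\begin{equation}\label{e-lin}
\big[\bar c,\,{}_n(\bar a+t_1y_1+\dots+t_ry_r)\big]
\end{equation}
is zero. For $r=n$ this coefficient is $\sigma_n(\bar c;y_1,\dots,y_n)$, so the lemma will follow by multilinearity.

For $r=0$ the claim follows from $[c,{}_na]=1$. For $r\geq 1$, write $y_r=\bar h$ with $h\in G_{w+1}$, where $w+1\geq k\geq 2$, and form $D$ with this $w$. The elements $(c,c)\in D_i$ and $(a,ah)\in D_1$ have the images $\bar c$ and $\bar a+\e y_r$. They satisfy the hypothesis of the lemma in $D$, because $(a,ah)D_k\subseteq aG_k\times aG_k$. By induction, the coefficient of $t_1\cdots t_{r-1}$ vanishes in the expression obtained from \eqref{e-lin} by putting $t_r=\e$. Taking the coefficient of $\e$ proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-ideal}]
Let $\bar c_1,\dots,\bar c_m$ be the given generators of $J$, with each $c_j$ right Engel in $G$. The additive group of $J$ is generated by the commutators $[\bar c_j,x_1,\dots,x_r]$ with $r\geq 0$ and homogeneous $x_1,\dots,x_r$. So (a) follows from Lemma~\ref{l-nil}.

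For (b), observe that $G$ is the union of the closed sets
$$
E_n=\{g\in G\mid [c_1,{}_ng]=\dots=[c_m,{}_ng]=1\},\qquad n\geq 1.
$$
By the Baire category theorem, some $E_n$ contains a coset $aN$ of an open normal subgroup $N$. Since $G/N$ is nilpotent, $\g_k(G)\leq N$ for some $k\geq 2$. By Lemma~\ref{l-lin}, all the $\bar c_j$ belong to the additive subgroup
$$
K=\{x\in L\mid \sigma_n(x;y_1,\dots,y_n)=0\text{ for all }y_1,\dots,y_n\in L_{\geq k}\}.
$$
For any $z\in L$ the Leibniz rule gives
$$
\sigma_n([x,z];y_1,\dots,y_n)=[\sigma_n(x;y_1,\dots,y_n),z]-\sum_{j=1}^n\sigma_n(x;y_1,\dots,[y_j,z],\dots,y_n).
$$
As $L_{\geq k}$ is an ideal, this shows that $K$ is an ideal. Hence $J\subseteq K$.
\end{proof}

\section{Nilpotency of finitely generated groups}

In this section we derive Theorem~\ref{t-main} and Corollary~\ref{c-main} from the following criterion.

\begin{proposition}\label{p-crit}
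Let $G$ be a finitely generated pronilpotent group, and $X$ the image in $L_1$ of a finite generating set. Suppose that, for some $h$, the ideal of $L=L(G)$ generated by $\R(G)$ contains all simple commutators of weight $h$ in elements of $X$. Then $G$ is nilpotent.
\end{proposition}

We first adapt Zelmanov's theorem to graded Lie rings.

\begin{lemma}\label{l-ring}
Let $M=\bigoplus_{i\geq 1}M_i$ be a graded Lie ring generated by a finite set $X\subseteq M_1$. Suppose that $M$ satisfies a polynomial identity that is non-trivial modulo every prime, and that for every $x\in X$ and every commutator $y$ in elements of $X$ there is $n$ with $[x,{}_ny]=0$. Then $M_i=0$ for some $i$.
\end{lemma}

\begin{proof}
Let $p$ be a prime and $y$ a commutator in elements of $X$. On $M/pM$ the map $(\ad y)^{p^s}$ is a derivation. For large $s$ it annihilates the generators, so it is zero. By Theorem~\ref{t-z} the algebra $M/pM$ is nilpotent. Thus, for each prime $p$, we have $M_i=pM_i$ for all sufficiently large $i$.

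In particular, $M_r=2M_r$ for some $r$. Being a finitely generated abelian group, $M_r$ is then finite, say of order $e$. Since $M_{i+1}=[M_i,M_1]$, we have $eM_i=0$ for all $i\geq r$. Choose $i\geq r$ such that $M_i=pM_i$ for each of the finitely many primes $p$ dividing $e$. Then $M_i=eM_i=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-crit}]
Let $M$ be the subring of $L$ generated by $X$. Its component $M_i=M\cap L_i$ is additively generated by the simple commutators of weight $i$ in elements of $X$. There are only finitely many such commutators of weight $h$, so they lie in an ideal $J$ of $L$ generated by a finite subset of $\R(G)$. Then $M_i\subseteq J$ for all $i\geq h$. We check the two hypotheses of Lemma~\ref{l-ring}.

If $x\in X$ and $y$ is a commutator in elements of $X$, then $[x,{}_hy]\in J$. By Proposition~\ref{p-ideal}(a), this element is annihilated by a power of $\ad y$.

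Next, take $n$ and $k$ from Proposition~\ref{p-ideal}(b), increasing $k$ if necessary so that $k\geq h$. Put $u_j=[z_{j,1},\dots,z_{j,k}]$ for $j=0,\dots,n$, where the $z_{j,l}$ are distinct variables. All values of $u_j$ on $M$ lie in $J\cap L_{\geq k}$, so $M$ satisfies the identity
$$
\sigma_n(u_0;u_1,\dots,u_n)=0.
$$
This identity is non-trivial modulo every prime: in the expansion of its left-hand side in the free associative ring, the word $z_{0,1}\cdots z_{0,k}\,z_{1,1}\cdots z_{1,k}\cdots z_{n,1}\cdots z_{n,k}$ has coefficient~$1$.

By Lemma~\ref{l-ring}, $M_i=0$ for some $i$. This means that the simple commutators of weight $i$ in the generators of $G$ belong to $\g_{i+1}(G)$. These commutators generate $\g_i(G)$ modulo $\g_{i+1}(G)$, so $\g_i(G)=\g_{i+1}(G)$. Since $G$ is pronilpotent, $\g_i(G)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Let $q$ be the order of $\f$. The $\f$-orbits of finitely many elements generate a closed $\f$-invariant subgroup. So we may assume that $G$ is finitely generated, with $\f^q=1$, and prove that $G$ is nilpotent.

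Let $Q$ be the quotient of $G$ by a $\f$-invariant open normal subgroup. By \eqref{e-cop} and Theorem~\ref{t-bt}(a), we have $C_Q(\f)\leq Z_\infty(Q)$. By \eqref{e-cop} again, $\f$ has no non-trivial fixed points on $Q/Z_\infty(Q)$. This quotient is nilpotent by Theorem~\ref{t-bt}(b), and therefore so is $Q$. The $\f$-invariant open normal subgroups form a base at $1$, so $G$ is pronilpotent.

Now let $\f$ act on $L=L(G)$, and let $I$ be the ideal generated by the fixed-point subring $C_L(\f)=\bigoplus_iC_{L_i}(\f)$. By \eqref{e-cop}, each $C_{L_i}(\f)$ is contained in $\R(G)$. Hence $I$ lies in the ideal generated by $\R(G)$.

Multiplication by $q$ is bijective on every $L_i$, so $L$ is a Lie algebra over $\Z[1/q]$. The subring $C_L(\f)$ is a $\f$-invariant $\Z[1/q]$-submodule, and hence so is $I$. If $x^\f\equiv x\pmod I$, then
$$
x\equiv q^{-1}\big(x+x^\f+\dots+x^{\f^{q-1}}\big)\equiv 0\pmod I,
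$$
because the middle term is fixed by $\f$. Thus $\f$ has no non-zero fixed points on $L/I$, and $L/I$ is nilpotent by Theorem~\ref{t-h}. Proposition~\ref{p-crit} now shows that $G$ is nilpotent.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-main}]
Let $H$ be the closed subgroup generated by right Engel elements $c_1,\dots,c_m$ and an arbitrary element $x$. By Theorem~\ref{t-bt}(a), every finite quotient of $H$ is cyclic modulo its hypercentre, so $H$ is pronilpotent. Every non-zero commutator of weight $2$ in the images $\bar c_1,\dots,\bar c_m,\bar x\in H/\g_2(H)$ involves some $\bar c_j\in\R(H)$. Hence $H$ is nilpotent by Proposition~\ref{p-crit} with $h=2$. In particular, if $c_1$ and $c_2$ are right Engel, then for every $x$ there is $n$ with $[c_1c_2^{-1},{}_nx]=1$.
\end{proof}

\end{document}
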